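\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label={(\roman*)},ref={(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of a Tighter Bound on the\\ Independence Number of the Birkhoff Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Two permutations of $n$ points are adjacent in the Birkhoff graph $\cB_n$ when their quotient is a cycle.
  Coregliano and Jeronimo proved that $\alpha(\cB_n)\le O(n!/1.97^n)$ by reducing the problem to a large linear
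  program and solving it by computer. We give a short proof, which can be checked by hand, of the stronger bound
  $\alpha(\cB_n)\le 22n^2\cdot n!/2^n$. This also confirms their conjecture that $1.97$ can be replaced by
  $2-o(1)$. The proof consists of one inequality between multiplicities of hook characters and one application
  of Cauchy--Schwarz.
\end{abstract}

\section{Introduction}\label{sec:intro}

By Birkhoff's theorem, the vertices of the polytope of $n\times n$ doubly stochastic matrices are the permutation
matrices. Two vertices $\pi,\pi'\in S_n$ span an edge exactly when $\pi(\pi')^{-1}$ is a cycle
(see~\cite[Section~II.5]{Bar02}). The resulting graph is the Birkhoff graph $\cB_n$. Its independence number
$\alpha(\cB_n)$ is thus the largest size of a family of permutations in which no quotient is a cycle.

Interest in this number comes from coding theory. Kane, Lovett and Rao~\cite{KLR19} (KLR for short) showed that a
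maximally recoverable code for the grid topology $T_{n\times n}(1,1,1)$ of Gopalan et al.~\cite{GHK+17} needs a
field of size at least $n!/\alpha(\cB_n)$. They also determined this ratio up to the base of the exponential.

\begin{theorem}[\cite{KLR19}]
  We have $\alpha(\cB_n)\le 4\cdot n!/\sqrt{2}^{\,n}$ for all $n$, and $\alpha(\cB_n)\ge n!/4^n$ when $n$ is a
  power of $2$.
\end{theorem}

The lower bound has since gained lower-order factors and been extended to all $n$~\cite{CJ20,HLSS22}. The upper
bound was improved exponentially by Coregliano and Jeronimo.

\begin{theorem}[{\cite[Theorem~1.3]{CJ20}}]\label{theo:cj}
  We have $\alpha(\cB_n)\le O(n!/1.97^n)$.
\end{theorem}

Their proof passes to a pseudorandom set by density increment and then through three families of linear programs,
using Kostka numbers and tail estimates. It ends with an exact computer solution of a program that has billions of
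constraints. They conjectured that the base can be raised to $2-o(1)$~\cite[Conjecture~1.6]{CJ20}. We know of no
later improvement or simplification; see~\cite{Kur26} for a recent account of the field size bounds.

We prove the following by a direct argument.

\begin{restatable}{theorem}{TheoMain}\label{theo:main}
  For every positive integer $n$,
  \[
    \alpha(\cB_n)\le 22n^2\cdot\frac{n!}{2^n}.
  \]
\end{restatable}

Since $n^2(1.97/2)^n$ is bounded, this implies Theorem~\ref{theo:cj}. Since $2^n/n^2=(2-o(1))^n$, it also proves
the conjecture. It follows that the chromatic number of $\cB_n$ and the field size of the codes above are both at
least $2^n/(22n^2)$. The gap between the bases $2$ and $4$ remains open.

Section~\ref{sec:strategy} outlines the argument and says where its ingredients come from.
Section~\ref{sec:prelim} collects the textbook character theory we use, which is the only outside input. The proof
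is in Section~\ref{sec:proofs}.

\section{Proof Strategy}\label{sec:strategy}

An independent set $A$ gives a class function $\varphi_A$ on $S_n$ that vanishes on all cycles and is a
non-negative combination of characters. Its mean divided by its value at the identity is the density $|A|/n!$. We
bound this ratio by following $\varphi_A$ down the chain $S_n\ge S_{n-1}\ge\cdots\ge S_1$ and recording at each
step the total multiplicity of the hook characters.

Let $m\ge3$ be odd. Each hook of $S_{m+1}$, when restricted to $S_m$, contains a hook of even leg length. Because
$\varphi_A$ vanishes on $m$-cycles, the hooks of $S_m$ with odd leg length have the same total multiplicity as
those with even leg length. So the total at least doubles from $S_{m+1}$ to $S_m$ (Lemma~\ref{lemma:doubling}).

This covers only every other step, and cycles of even length cannot help with the rest, as $A$ may consist of even
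permutations. Instead we show that consecutive steps behave almost alike. Up to an explicit power of $2$, the total
hook multiplicity of $\varphi_A$ is the multiplicity of the \emph{trivial} character in $\varphi_A\cdot H_n$, where
$H_n$ is the sum of the hook characters of $S_n$. For any non-negative combination of characters, Cauchy--Schwarz
shows that the trivial multiplicities along the chain are almost log-convex (Lemma~\ref{lemma:convex}). Hence each
of the remaining steps also gains nearly a factor of $2$, and the errors cost only $O(n^2)$ in all.

The function $\varphi_A$ and the use of hooks to detect full cycles are due to KLR~\cite{KLR19}. The idea of
exploiting several cycle lengths together is due to Coregliano and Jeronimo~\cite{CJ20}, who use a bounded number
of lengths close to $n$; we use all odd lengths below $n$. Bounding independent sets through positive definite
functions is Delsarte's method~\cite{Del73}. The character $H_n$ was studied by Regev~\cite{Reg13}, and
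Lindzey~\cite{Lin26} used it to bound the independence number of a different Cayley graph of $S_n$. The averaging
in Lemma~\ref{lemma:convex} is the usual second moment argument for exchangeable families, familiar from proofs of
de Finetti's theorem.

\section{Preliminaries}\label{sec:prelim}

Write $[m]=\{1,\ldots,m\}$. For $m\le n$ we identify $S_m$ with the subgroup of $S_n$ that fixes all points outside
$[m]$. A \emph{cycle} is a permutation with exactly one orbit of size greater than one, and it is an
\emph{$m$-cycle} if that orbit has size $m$. For real functions $f,g$ whose domains contain $S_m$, put
\[
  \langle f,g\rangle_m=\frac{1}{m!}\sum_{\sigma\in S_m}f(\sigma)g(\sigma).
\]
Functions on $S_n$ are extended linearly to the group algebra $\RR[S_n]$, and $x\mapsto x^*$ denotes the linear
extension of $\sigma\mapsto\sigma^{-1}$.

\subsection{Characters of the Symmetric Group}

Every representation of $S_n$ can be realized by real orthogonal matrices, and the irreducible characters form an
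orthonormal basis of the class functions under $\langle\cdot,\cdot\rangle_n$; see~\cite[Lectures~2 and~4]{FH91}.

\begin{definition}
  A class function on $S_n$ is \emph{positive definite} if its coefficients in this basis are all non-negative.
\end{definition}

\begin{fact}\label{fact:pd}
  Let $f$ and $g$ be positive definite class functions on $S_n$.
  \begin{enumerate}
  \item\label{it:closure} The pointwise product $fg$ and the restriction of $f$ to any $S_m$ are positive definite.
  \item\label{it:monotone} We have $\langle f,1\rangle_1\ge\langle f,1\rangle_2\ge\cdots\ge\langle f,1\rangle_n\ge0$.
  \item\label{it:form} The bilinear form $(x,y)\mapsto f(x^*y)$ on $\RR[S_n]$ is symmetric and positive semidefinite.
  \end{enumerate}
\end{fact}

\begin{proof}
  By linearity we may assume that $f$ and $g$ are characters, with $f=\tr\rho$ for a real orthogonal representation
  $\rho$. Products and restrictions of characters are characters, $\langle f,1\rangle_m$ is the dimension of the
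  subspace fixed by $\rho(S_m)$, and $f(x^*y)=\tr(\rho(x)^\top\rho(y))$.
\end{proof}

Let $S_m$ act on $V_m=\{v\in\RR^m:\sum_i v_i=0\}$ by permuting coordinates. Let $\chi^m_k$ be the character of the
exterior power $\bigwedge^kV_m$, with $\chi^m_k=0$ unless $0\le k\le m-1$. In particular $\chi^m_0=1$.

\begin{fact}[{\cite[Proposition~3.12 and Exercise~4.6]{FH91}}]\label{fact:hooks}
  The characters $\chi^m_0,\ldots,\chi^m_{m-1}$ are irreducible and distinct. Namely, $\chi^m_k$ is the character
  indexed by the hook $(m-k,1^k)$.
\end{fact}

We write $H_m=\sum_k\chi^m_k$ for the sum of the hook characters of $S_m$.

\begin{claim}\label{claim:hooks}
  The hook characters have the following properties.
  \begin{enumerate}
  \item\label{it:branch} On $S_m$ we have $\chi^{m+1}_k=\chi^m_k+\chi^m_{k-1}$. Consequently, $H_n=2^{n-m}H_m$ on
    $S_m$ for $1\le m\le n$.
  \item\label{it:alternating} If $m\ge2$ and $\sigma\in S_m$ is not an $m$-cycle, then $\sum_k(-1)^k\chi^m_k(\sigma)=0$.
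  \end{enumerate}
\end{claim}

\begin{proof}
  Dropping the last coordinate gives an isomorphism $V_{m+1}\cong\RR^m\cong V_m\oplus\RR$ of representations of
  $S_m$, with trivial action on the summand $\RR$. Taking exterior powers gives~\ref{it:branch}.

  The sum in~\ref{it:alternating} is the determinant of $I-\sigma$ on $V_m$. As $\sigma$ has at least two orbits on
  $[m]$, its fixed space in $\RR^m$ has dimension at least two. So $\sigma$ fixes a non-zero vector of the
  hyperplane $V_m$, and the determinant is zero.
\end{proof}

\subsection{The KLR Class Function}

For $A\subseteq S_n$ and $\sigma\in S_n$, define
\[
  \varphi_A(\sigma)=\frac{1}{n!}\sum_{\tau\in S_n}
  \bigl|\{(\pi,\pi')\in A^2:\pi(\pi')^{-1}=\tau\sigma\tau^{-1}\}\bigr|.
\]
Up to normalization this is the class function of~\cite{KLR19}, where the next claim also originates.

\begin{claim}\label{claim:phi}
  The class function $\varphi_A$ is positive definite, with $\varphi_A(\id)=|A|$ and
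  $\langle\varphi_A,1\rangle_n=|A|^2/n!$. If $A$ is independent in $\cB_n$, then $\varphi_A$ vanishes on all cycles.
\end{claim}

\begin{proof}
  Let $a=\sum_{\pi\in A}\pi^{-1}$. For any character $\chi$ of $S_n$, Fact~\ref{fact:pd}\ref{it:form} gives
  \[
    n!\cdot\langle\varphi_A,\chi\rangle_n=\sum_{\pi,\pi'\in A}\chi(\pi(\pi')^{-1})=\chi(a^*a)\ge0,
  \]
  and for $\chi=1$ the sum equals $|A|^2$. The other assertions are read off from the definition, since a conjugate
  of a cycle is a cycle.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Doubling of Hook Multiplicities}

The first lemma is the only step that uses vanishing on cycles.

\begin{lemma}[doubling]\label{lemma:doubling}
  Let $m$ be odd with $3\le m\le n-1$, and let $\varphi$ be a positive definite class function on $S_n$ that
  vanishes on $m$-cycles. Then
  \[
    \langle\varphi,H_m\rangle_m\ge2\,\langle\varphi,H_{m+1}\rangle_{m+1}.
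  \]
\end{lemma}

\begin{proof}
  Put $x_k=\langle\varphi,\chi^m_k\rangle_m$ and $y_k=\langle\varphi,\chi^{m+1}_k\rangle_{m+1}$. The restriction of
  $\varphi$ to $S_{m+1}$ is positive definite, so by Fact~\ref{fact:hooks} it equals $\sum_{k=0}^m y_k\chi^{m+1}_k$
  plus a positive definite class function. Restrict further to $S_m$ and take the coefficient of $\chi^m_k$. By
  Claim~\ref{claim:hooks}\ref{it:branch},
  \[
    x_k\ge y_k+y_{k+1}\qquad(0\le k\le m-1).
  \]
  Since $\varphi$ vanishes on $m$-cycles, Claim~\ref{claim:hooks}\ref{it:alternating} gives $\sum_k(-1)^kx_k=0$. As
  $m-1$ is even, we conclude that
  \[
    \sum_{k=0}^{m-1}x_k=2(x_0+x_2+\cdots+x_{m-1})\ge2\sum_{k=0}^{m}y_k.\qedhere
  \]
\end{proof}

\subsection{Approximate Log-Convexity}

The second lemma compares consecutive steps of the chain.

\begin{lemma}[approximate log-convexity]\label{lemma:convex}
  Let $\psi$ be a positive definite class function on $S_n$, and suppose that the numbers
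  $u_m=\langle\psi,1\rangle_m$ are all positive. Then for $1\le m\le n-2$,
  \[
    \frac{u_{m+1}}{u_m}\le\frac{u_{m+2}}{u_{m+1}}+\frac{1}{n-m}+\frac{1}{(m+1)^2}.
  \]
\end{lemma}

\begin{proof}
  For $m<j\le n$, let $G_j$ be the group of permutations that fix all points outside $[m]\cup\{j\}$. It contains
  $S_m$ and is conjugate to $G_{m+1}=S_{m+1}$. Let $p\in\RR[S_n]$ be the average of the elements of $S_m$, and let
  $q_j$ be the average of the elements of $G_j$. Then $p^*=p=p^2$ and $q_j^*=q_j=q_j^2=pq_j$, so
  \[
    \psi(p^*p)=u_m,\qquad \psi(p^*q_j)=\psi(q_j^*q_j)=u_{m+1}.
  \]
  By conjugation invariance, $\psi(q_i^*q_j)$ equals $\gamma:=\psi(q_{m+1}q_{m+2})$ for all $i\ne j$.

  To compute $\gamma$, consider the function $\sigma\mapsto\psi(q_{m+1}\sigma)$ on $S_{m+2}$. It is unchanged when
  $\sigma$ is multiplied on either side by an element of $S_{m+1}$, because $\psi(xy)=\psi(yx)$ and $q_{m+1}$ absorbs
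  such elements. Now $S_{m+1}$ has just two double cosets in $S_{m+2}$, itself and its complement. So the function
  equals $u_{m+1}$ when $\sigma$ fixes $m+2$, and equals some constant $\theta$ otherwise. Averaging it over $G_{m+2}$
  and over $S_{m+2}$ gives, respectively,
  \[
    \gamma=\frac{u_{m+1}+m\theta}{m+1},\qquad u_{m+2}=\frac{u_{m+1}+(m+1)\theta}{m+2}.
  \]
  Eliminating $\theta$, we get
  \[
    \gamma=\frac{u_{m+1}+m(m+2)\,u_{m+2}}{(m+1)^2},
    \qquad\text{so}\qquad
    0\le\gamma\le u_{m+2}+\frac{u_{m+1}}{(m+1)^2}.
  \]

  Finally, let $q=\frac{1}{n-m}\sum_{j>m}q_j$. Cauchy--Schwarz for the form in Fact~\ref{fact:pd}\ref{it:form} yields
  \[
    u_{m+1}^2=\psi(p^*q)^2\le\psi(p^*p)\,\psi(q^*q)\le u_m\left(\frac{u_{m+1}}{n-m}+\gamma\right).
  \]
  Insert the upper bound on $\gamma$ and divide by $u_mu_{m+1}$.
\end{proof}

\subsection{The Upper Bound}

It remains to apply the second lemma to $\varphi_A\cdot H_n$ and multiply the resulting inequalities.

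\TheoMain*

\begin{proof}
  The bound is trivial for $n\le2$, so let $n\ge3$ and let $A$ be a non-empty independent set of $\cB_n$. The class
  function $\psi=\varphi_A\cdot H_n$ is positive definite by Claim~\ref{claim:phi} and
  Fact~\ref{fact:pd}\ref{it:closure}. By Claim~\ref{claim:hooks}\ref{it:branch},
  \begin{equation}\label{eq:u}
    u_m:=\langle\psi,1\rangle_m=2^{n-m}\langle\varphi_A,H_m\rangle_m\qquad(1\le m\le n).
  \end{equation}
  Since $H_n$ contains the trivial character, Claim~\ref{claim:phi} gives
  \begin{equation}\label{eq:ends}
    u_1=2^{n-1}|A|,\qquad u_n\ge\langle\varphi_A,1\rangle_n=\frac{|A|^2}{n!}.
  \end{equation}
  By Fact~\ref{fact:pd}\ref{it:monotone}, all the $u_m$ are positive and the ratios $r_m=u_{m+1}/u_m$ are at most $1$.

  Let $2\le m\le n-1$. If $m$ is odd, then Lemma~\ref{lemma:doubling} and~\eqref{eq:u} give $r_m\le1/4$. If $m$ is
  even, then
  \[
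    r_m\le\frac14+\frac{1}{n-m}+\frac{1}{(m+1)^2}
    \le\frac14\left(1+\frac{4}{n-m}\right)\left(1+\frac{4}{(m+1)^2}\right).
  \]
  Here the first inequality follows from Lemma~\ref{lemma:convex} and $r_{m+1}\le1/4$ when $m\le n-2$, and from
  $r_m\le1$ when $m=n-1$.

  The errors telescope. With $m$ ranging over the even integers in $\{2,\ldots,n-1\}$,
  \[
    \prod_m\frac{n-m+4}{n-m}\le\frac{n(n+2)}{3}\le n^2,
    \qquad
    \sum_m\frac{4}{(m+1)^2}\le\sum_m\left(\frac2m-\frac{2}{m+2}\right)\le1.
  \]
  Using $1+t\le e^t$ and $r_1\le1$, we obtain $u_n/u_1=r_1r_2\cdots r_{n-1}\le e\,n^2/4^{n-2}$. By~\eqref{eq:ends},
  \[
    \frac{|A|}{n!}\le2^{n-1}\cdot\frac{u_n}{u_1}\le\frac{8e\,n^2}{2^n}\le\frac{22n^2}{2^n}.\qedhere
  \]
\end{proof}

\end{document}
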